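# The sharp growth rate of the length of unknotting tunnels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Lackenby and Purcell showed that unknotting tunnels of one-cusped hyperbolic 3-manifolds can be arbitrarily long. We determine how long. Among manifolds with volume at most $V$ and systole at least $s$, for $V$ large and $s$ small, the greatest tunnel length is $\log\min\{V/s,\,1/s^2\}+O(1)$. This rate is attained by knots in $S^3$, all of whose tunnels are that long. We also give a formula for the length of a tunnel with universal additive error, and prove that every tunnel of length at least 200 is isotopic to a geodesic.

## 1. Introduction

Hyperbolic manifolds are orientable, complete and of finite volume. An *unknotting tunnel* of a one-cusped hyperbolic 3-manifold $M$ is a properly embedded arc $\tau$ whose exterior is a handlebody. A lift of $\tau$ joins two horoballs covering the maximal cusp. The distance between them is the *length* $L(\tau)$. The *systole* $\operatorname{sys}M$ is the length of a shortest closed geodesic.

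**Previous results.** Adams [Ad] proved that tunnels of two-cusped manifolds are isotopic to geodesics and have universally bounded length. He asked whether the same holds with one cusp. Cooper, Lackenby and Purcell [CLP] showed that $L(\tau)$ is unbounded, even for knots in homology spheres. The strongest later results I know are due to Cooper, Futer and Purcell [CFP].

- There are knots in $S^3$ all of whose tunnels are arbitrarily long.
- Fix a two-cusped manifold with a tunnel $\sigma$, and fill one cusp. The *associated tunnel* runs along $\sigma$, around the core, and back. For all but finitely many fillings, its length is $2\log|\xi|$ up to an error in $(-6,5)$, where $\xi$ is the shortest longitude.
- For generic fillings of a fixed manifold, the associated tunnel is isotopic to a geodesic.

These results concern particular families and give no upper bound for an arbitrary tunnel. Adams's geodesic question remains open; see [LP, El].

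**New results.**

**Theorem A.**

1. *Every unknotting tunnel of a one-cusped hyperbolic manifold $M$ satisfies*
$$e^{L(\tau)}\le 16\Big(1+\frac1{\operatorname{sys}M}\Big)^2\qquad\text{and}\qquad e^{L(\tau)}\le\max\Big\{529,\ 31\,\frac{\operatorname{vol}M}{\operatorname{sys}M}\Big\}.$$
2. *There is a constant $C_0$ with the following property. For all $V\ge C_0$ and $0<s\le 1/C_0$, there is a hyperbolic tunnel number one knot in $S^3$, with volume at most $V$ and systole at least $s$, such that every unknotting tunnel satisfies*
$$e^{L(\tau)}\ge C_0^{-1}\min\{V/s,\ 1/s^2\}.$$

In terms of the systole alone, the optimal bound is therefore $2\log(1/\operatorname{sys})+O(1)$. By part 1, fillings of a fixed manifold, as used in [CFP], reach at most half this rate.

Write $M=\mathbb H^3/\Gamma$, with cusp group $\Gamma_\infty$. An oriented tunnel determines a double coset $\Gamma_\infty\gamma\Gamma_\infty$. For a loxodromic $\gamma$ of complex length $\lambda$, put
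$$m(\gamma)=\min_{k\ge1}|\sinh(k\lambda/2)|,\qquad Q(\gamma)=\frac{|\sinh(\lambda/2)|}{m(\gamma)}.$$

**Theorem B.** *If $L(\tau)>\log16$, the double coset of $\tau$ contains an element $\gamma$ with $|\operatorname{tr}\gamma|\le2$, unique up to conjugation by $\Gamma_\infty$. It is loxodromic, and*
$$0\le L(\tau)-2\log Q(\gamma)<3.4 .$$

**Theorem C.** *Every unknotting tunnel $\tau$ with $L(\tau)\ge200$ is isotopic to a geodesic. Moreover, the element $\gamma$ of Theorem B represents a simple closed geodesic $\delta$, and $\tau$ is associated to an unknotting tunnel of $M-\delta$.*

Theorem C has no genericity hypothesis. It reduces Adams's geodesic question to tunnels of length less than 200, where we leave it open.

## 2. Preliminaries

### Quoted results

Let $Z^{\ge\varepsilon}$ be the set of points of $Z$ with injectivity radius at least $\varepsilon/2$. Its complement is the $\varepsilon$-thin part. The number $0.104$ is a Margulis number for every hyperbolic 3-manifold [Me].

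**(T1) Drilling** ([FPS, Theorem 1.2], an effective form of a theorem of Brock and Bromberg). Let $0<\varepsilon\le1/200$, and let $\Lambda\subset Z$ be a geodesic link of total length at most $\varepsilon^5/8000$. The complete hyperbolic metric on $Y=Z-\Lambda$ can be chosen so that
$$Y^{\ge\varepsilon}\subset Z^{\ge\varepsilon/1.2},\qquad Z^{\ge\varepsilon}\subset Y^{\ge\varepsilon/1.2},$$
and so that the two metrics are $1.2$-bilipschitz on $Y^{\ge\varepsilon}\cup Z^{\ge\varepsilon}$.

**(T2) Filling** ([HK], [FPS, Corollary 6.13]). Fill cusp tori $T_i$ of $Y$ along slopes $\mu_i$, and define $\mathcal L^{-2}=\sum\operatorname{area}(T_i)/|\mu_i|^2$. If $\mathcal L\ge7.823$, the result is hyperbolic, and the cores are geodesics of total length less than $2\pi/(\mathcal L^2-28.78)$. By Thurston's theorem, its volume is less than $\operatorname{vol}Y$.

**(T3) Heegaard surfaces** ([FP, Theorem 1.1]). Let $M$ be obtained by filling a hyperbolic manifold $X$ along slopes of length greater than $6\pi$ on disjoint horocusps. Let $\Sigma$ be a genus two Heegaard surface of $M$. Then each core is isotopic into $\Sigma$. If also all longitudes (slopes meeting the filling slope once) have length greater than 6, then $\Sigma$ is isotopic to a Heegaard surface of $X$.

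The proof of (T3) uses the Pitts–Rubinstein min-max theorem, for which see [KLS]. We need (T3) only for Theorem C and for the word "every" in Theorem A(2).

**(T4) Involutions** ([Ad, Lemma 4.6]; see also [CFP, §2]). An unknotting tunnel of a two-cusped hyperbolic manifold is isotopic to a geodesic fixed pointwise by an orientation-preserving isometric involution.

A regular neighbourhood of $\partial M\cup\tau$ is a *$(1,2)$-compression body*, that is, $T^2\times I$ with one 1-handle attached. We use the standard fact that its nonseparating disc, and hence its core tunnel, is unique up to isotopy.

### Elementary estimates

Let $g$ have complex length $\lambda=\ell+i\theta$, and let $x$ be at distance $r$ from its axis. Then $d=d(x,gx)$ satisfies
$$\sinh^2(d/2)=\sinh^2(\ell/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r.$$
Hence
$$|\sinh(\lambda/2)|\sinh r\le\sinh(d/2)\le|\sinh(\lambda/2)|\cosh r. \tag{1}$$
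Taking $|\theta|\le\pi$, we also see that $x$ and $gx$ are joined on the equidistant cylinder by a flat geodesic of length
$$\sqrt{\ell^2\cosh^2r+\theta^2\sinh^2r}\le\pi\sinh(d/2). \tag{2}$$
For a parabolic, the corresponding horocyclic length is $2\sinh(d/2)$.

Use upper half-space coordinates $(z,t)$. Let $c(g)$ be the absolute value of the lower left entry of $g\in\mathrm{PSL}_2\mathbb C$. Call a torsion-free lattice $\Gamma$ *normalized* if:

- the stabilizer $\Gamma_\infty$ of $\infty$ is a lattice of translations, with every nontrivial translation of length at least 1;
- $c(g)\ge1$ for all $g\notin\Gamma_\infty$.

Then $H=\{t>1\}$ satisfies $d(H,gH)=2\log c(g)$ for $g\notin\Gamma_\infty$. By Shimizu's lemma, $\Gamma$ is normalized if $H$ covers the maximal cusp. It is also normalized if the shortest translation has length exactly 1. In that case we say that $H$ covers the *unit cusp*.

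**Lemma 1.** *If $\Gamma$ is normalized and $g\notin\Gamma_\infty$, then $g$ moves $x=(z,t)$ by at least $\min(t,1)^2/12$. For $t\le1$ this holds for every $g\neq1$.*

*Proof.* Put $D=d(x,gx)$, $k=\lfloor1/(2D)\rfloor$ and $\rho=\frac12-\log\min(t,1)$. The horoballs $g^iH$ with $|i|\le k$ are disjoint and come within $\rho$ of $x$. Shrink each until it is at distance exactly $\rho$.

In the ball model centred at $x$, they are now congruent Euclidean balls. They subtend disjoint spherical caps of angular radius $\arcsin e^{-\rho}$, each of area at least $\pi e^{-2\rho}$. Thus
$$1/D-1\le 2k+1\le4e^{2\rho}=4e/\min(t,1)^2,$$
which gives the bound. A nontrivial translation moves points with $t\le1$ by more than $0.9$. ∎

## 3. Upper bounds

The following argument extends the ping-pong method behind Adams's two-cusped bound.

Let $\Gamma$ be normalized. Call $\gamma\notin\Gamma_\infty$ *Schottky* if the map $\Gamma_\infty*\mathbb Z\to\Gamma$ sending the generator of $\mathbb Z$ to $\gamma$ takes every element not conjugate into a factor to a loxodromic. This map is then injective.

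**Lemma 2.** *Let $\gamma_0\notin\Gamma_\infty$ and $c=c(\gamma_0)$.*

*(a) Every loxodromic $\gamma\in\Gamma_\infty\gamma_0\Gamma_\infty$ satisfies $Q(\gamma)\le c$.*

*(b) Suppose $c>4$ and no element of $\Gamma_\infty\gamma_0$ is Schottky. Then exactly one $\gamma\in\Gamma_\infty\gamma_0$ has $|\operatorname{tr}\gamma|\le2$. It is loxodromic. With $\lambda=\ell+i\theta$ its complex length and $m=m(\gamma)$,*
$$c\le2\big(1+\sqrt{1+m^2}\big)Q(\gamma)\le5.47\,Q(\gamma),\qquad c\le2+4/\ell. \tag{3}$$

*Proof.* (a) Conjugate by a translation so that $\gamma$ has fixed points $\pm p$. Then
$$\gamma^k=\begin{pmatrix}\cosh(k\lambda/2)&p\sinh(k\lambda/2)\\ p^{-1}\sinh(k\lambda/2)&\cosh(k\lambda/2)\end{pmatrix},\qquad |p|=\frac{|\sinh(\lambda/2)|}{c}. \tag{4}$$
Since $c(\gamma^k)\ge1$ for all $k\geq 1$, we get $|p|\le m(\gamma)$. This is (a).

(b) We use the following criterion. Let $E\subset\mathbb C$ be a closed disc, or a union of two disjoint closed discs, that is disjoint from its nontrivial $\Gamma_\infty$-translates. Suppose each $\gamma^k$ with $k\ne0$ maps $\mathbb C-E$ into a component of $E$, with derivative of modulus less than 1. Then $\gamma$ is Schottky. Indeed, a reduced word $\gamma^{k_1}\alpha_1\cdots\gamma^{k_j}\alpha_j$ contracts a component of $E$ into itself, so it has an attracting fixed point.

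Let $D(g)$ be the closed isometric disc of $g$, which has centre $g^{-1}(\infty)$ and radius $1/c(g)$. The map $g$ sends the complement of $D(g)$ into $D(g^{-1})$, with $|g'|<1$ there.

For $\alpha\in\Gamma_\infty$, the centres of $D(\gamma_0)$ and $\alpha D(\gamma_0^{-1})$ are at distance $|\operatorname{tr}\alpha\gamma_0|/c$. If all these traces had modulus greater than 2, the criterion would apply to $E=D(\gamma_0)\cup D(\gamma_0^{-1})$. So some $\gamma\in\Gamma_\infty\gamma_0$ has $|\operatorname{tr}\gamma|\le2$. It is unique, because
$$|\operatorname{tr}\alpha\gamma|\ge c-2\qquad(1\ne\alpha\in\Gamma_\infty). \tag{5}$$

If $\gamma$ were parabolic, all $D(\gamma^k)$ would lie within $2/c<1/2$ of its fixed point, and the criterion would apply. So $\gamma$ is loxodromic.

By (4), the discs $D(\gamma^{\pm k})$ lie within $|p|(1+|\cosh(k\lambda/2)|)/|\sinh(k\lambda/2)|$ of $0$. By the criterion, the supremum of these numbers is at least $1/2$. Thus
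$$c\le\sup_{k\ge1}\ 2|\sinh(\lambda/2)|\,\frac{1+|\cosh(k\lambda/2)|}{|\sinh(k\lambda/2)|}. \tag{6}$$
The fraction is at most $F(|\sinh(k\lambda/2)|)$, where $F(y)=(1+\sqrt{1+y^2})/y$ is decreasing. Also $|\cosh(\lambda/2)|\le1$, so $m\le|\sinh(\lambda/2)|\le\sqrt2$. This gives the first part of (3).

Put $x=\sinh(\ell/2)\le|\cosh(\lambda/2)|\le1$. In (6), the term $k=1$ is at most $4\le2(x+1/x)$. Each other term is at most $2\cosh(\ell/2)F(\sinh\ell)=2(x+1/x)$. Finally, $2(x+1/x)\le2+4/\ell$. ∎

**Proof of Theorems B and A(1).** Normalize using the maximal cusp, so that $e^{L(\tau)}=c^2$. Any element of the double coset of $\tau$ generates $\Gamma$ together with $\Gamma_\infty$. None is Schottky, since $\chi(\Gamma)=0$ while $\chi(\mathbb Z^2*\mathbb Z)=-1$. Theorem B follows from Lemma 2, as $2\log5.47<3.4$.

In Theorem A(1) we may assume $c>4$. The first inequality follows from (3), since $\ell\ge\operatorname{sys}M$.

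For the second, if $m>1/4$ then $c\le2\sqrt2\,F(1/4)<23$. So suppose $m\le1/4$. We estimate the tube about the axis of $\gamma$ as in [Me]. Let $h$ be a power of $\gamma$ realizing $m$. Let $\beta$ be the complex distance from its axis to a different translate of that axis. Jørgensen's inequality for $h$ and the corresponding conjugate reads
$$4m^2+4m^4|\sinh\beta|^2\ge1.$$
So the axis projects to a closed geodesic with an embedded tube of radius $r$, where $\cosh2r\ge\sqrt{1-4m^2}/(2m^2)$. Hence $\sinh^2r\ge0.185/m^2$, and
$$\operatorname{vol}M\ge\pi\,(\operatorname{sys}M)\sinh^2r\ge0.58\,(\operatorname{sys}M)/m^2 .$$
Since $|\sinh(\lambda/2)|\le\cosh(\ell/2)\le\sqrt{1+m^2}$, (3) gives $c\le4.19/m$. Therefore $c^2\le31\operatorname{vol}M/\operatorname{sys}M$. ∎

## 4. Knots attaining the bound

**Proposition 3.** *There are constants $C_1,R',n_0$ with the following property. For all integers $n\ge n_0$ and $N\ge R'n$, there is a hyperbolic tunnel number one knot in $S^3$ with*
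$$\operatorname{vol}\le C_1n,\qquad \operatorname{sys}\ge \frac n{C_1N^2},\qquad e^{L(\tau)}\ge \frac{N^2}{C_1}\ \text{ for every tunnel }\tau.$$

Theorem A(2) follows by taking
$$n=\Big\lfloor\min\Big\{\frac V{C_1},\frac1{4R'^2C_1s}\Big\}\Big\rfloor,\qquad N=\Big\lfloor\sqrt{\frac n{C_1s}}\Big\rfloor .$$

As in [CFP], the knots come from filling both boundary tori of a copy of $T^2\times I$ that contains a one-bridge knot. The new feature is that the two filled cusps have area about $n$, with estimates uniform in $n$.

### A comparison lemma

**Lemma 4.** *For $0<\varepsilon\le1/200$ there are $\eta,\kappa>0$ with the following property. Suppose $\operatorname{sys}Y\ge2\varepsilon$, and $Z$ is a filling of some cusps of $Y$ with $\mathcal L^{-2}\le\eta$. Then (T1) and (T2) apply. For each cusp of $Y$, let $T^Y$ and $T^Z$ bound the corresponding components of the $\varepsilon$-thin parts of $Y$ and $Z$. Then:*

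*(i) $T^Z$ lies in the $2\varepsilon$-thin neighbourhood of that cusp of $Y$. The flat lengths of any slope on $T^Y$ and on $T^Z$ agree up to a factor $\kappa$.*

*(ii) If the cusp is filled along $\mu$, then $T^Z$ bounds a tube of radius at least 1. The length of its core agrees with $\operatorname{area}(T^Y)/|\mu|^2$ up to a factor $\kappa$.*

*(iii) Every closed geodesic of $Z$ shorter than $\varepsilon/1.2$ is a multiple of a core.*

*Proof.* For small $\eta$, (T2) makes the cores short enough for (T1). The $(\varepsilon/1.2)$-thin part of $Z$ then lies in $Z-Y^{\ge\varepsilon}$, which consists of cusps and solid tori about the cores. This proves (iii).

By the pigeonhole principle, $m(\gamma)\to0$ as the length of $\gamma$ tends to 0. So by (1), for small $\eta$ the $(\varepsilon/1.2)$-thin tubes about the cores have radius at least 1. Call the region between corresponding $(\varepsilon/1.2)$-thin and $2\varepsilon$-thin components a *shell*. By (1), shells have bounded width. Hence radial projection from a shell to the torus $T^Y$ or $T^Z$ that it contains is uniformly Lipschitz.

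By (2), every point of $T^Y$ or $T^Z$ lies on a curve in that torus of length less than $1.6\varepsilon$ that is essential in $Z$. (On $T^Y$ take the shortest slope, which is not $\mu$.) In the other metric, this curve has length less than $2\varepsilon$. Together with (T1), this shows that each torus lies in the corresponding shell of the other manifold.

Radial projection now gives uniformly Lipschitz maps between the two tori in both directions. They are homotopic in $Y$ to the inclusions, so they preserve slopes. This proves (i).

Finally, the core of a tube of radius $r$ has length $2\pi\tanh r\cdot\operatorname{area}/|\mu|^2$, with area and length measured on the boundary of the tube. So (i) implies (ii), after enlarging $\kappa$. ∎

### The parent manifolds

Let $T=\mathbb R^2/\mathbb Z^2$, with marked points $q_1=(\frac14,0)$ and $q_2=(\frac34,0)$. Let $u=\{x=0\}$ and $v=\{x=\frac12\}$. Let $u'$ and $v'$ bound thin neighbourhoods of $[-\frac14,\frac14]\times\{0\}$ and $[\frac14,\frac34]\times\{0\}$, respectively. For $0\le i\le6n$, define pants decompositions of $T-\{q_1,q_2\}$ by
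$$P_i=\begin{cases}u\cup v&i\text{ even},\\ u'\cup v&i\text{ odd and }2n<i<4n,\\ u\cup v'&\text{otherwise.}\end{cases}$$
Let $w_i$ be the curve common to $P_i$ and $P_{i+1}$.

Let $K_0\subset T\times(-1,6n+1)$ be the knot formed from $\{q_1,q_2\}\times[0,6n]$ by adding an arc below level $0$ and an arc above level $6n$. Both arcs are parallel to $[\frac14,\frac34]\times\{0\}$. Let $Y$ be the complement in $T\times(-1,6n+1)$ of
$$K_0\ \cup\ \bigcup_i \big(P_i\times\{i\}\big)\ \cup\ \bigcup_i \big(w_i\times[i,i+1]\big)\ \cup\ u\times\big((-1,0]\cup[6n,6n+1)\big).$$

The annuli $u\times(-1,2n]$ and $u\times[4n,6n+1)$ can be absorbed into the two ends, which we call $B_0$ and $B_1$. The annulus $v\times[2n,4n]$ can be shrunk to $v\times\{3n\}$. So $Y$ is the complement in a thickened torus of $K_0$ and $6n$ *level circles*. We take it to be symmetric under reflection in level $3n$.

The part of $Y$ between levels $i$ and $i+1$ is a thickened four-punctured sphere, with one curve removed from its bottom and one from its top. These curves have intersection number two. By Agol [Ag, Lemma 2.3], this *block* has a hyperbolic structure made of two regular ideal octahedra, whose boundary consists of four totally geodesic thrice-punctured spheres.

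The part of $Y$ below level 0 is the product of $S^1$ with a half-disc minus its centre, from which $\{\mathrm{pt}\}\times(\text{a semicircle})$ has been removed. Polar coordinates identify it with $I\times(\text{thrice-punctured sphere})$. The part above level $6n$ is the same.

So $Y$ is obtained by stacking $6n$ blocks, gluing the two bottom pairs of pants to each other, and doing the same at the top. Thrice-punctured spheres are rigid, so all gluings can be made isometric.

Truncate the cusps of the block along flat annuli of one common small circumference. These annuli match under the gluings. Thus $Y$ is complete hyperbolic, with volume proportional to $n$, and each cusp has a *standard neighbourhood* bounded by a cycle of annuli.

The truncated block is a fixed compact set. Hence we may fix $\varepsilon\le1/200$, independent of $n$, such that the $2\varepsilon$-thin part of $Y$ lies in the standard neighbourhoods. Let $\eta$ be given by Lemma 4.

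Below, constants implicit in $\lesssim$ and $\asymp$ are independent of $n$ and $N$. Rescale each cusp torus so that its annuli have circumference 1. Counting annuli gives the following.

- Every cusp torus has shortest slope $\asymp1$, and area $a$ with $1\lesssim a\lesssim n$.
- On $B_0$ and $B_1$, we have $a\asymp n$, and $u$ has length 1.
- On the cusp of a level circle, the slope $f$ given by the level torus has length 1.

### The fillings

Let $\nu$ be the meridian of a level circle. Filling along $\nu+jf$ amounts to regluing along its level by the $j$-th power of a Dehn twist. This slope has length $\sqrt{a^2+(j+j_0)^2}$ for some real $j_0$.

Fix a large constant $R>12/\eta$. For each level circle, choose $j$ with
$$Rn\le|\nu+jf|^2/a\le4Rn .$$
On mirror-image circles choose mirror-image slopes. These fillings contribute at most $6/R<\eta/2$ to $\mathcal L^{-2}$. The resulting three-cusped hyperbolic manifold $X$ is the complement of a one-bridge knot $K$ in a thickened torus.

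Choose a class $b\in H_1(T)$ that meets $u$ once and has length $\lesssim n$ on $B_0$. By Mostow rigidity the reflection is realized by an isometry of $Y$, so $b$ has the same length on $B_1$.

The twists change the identification of $H_1(B_0)$ with $H_1(B_1)$ by $b\mapsto b+ku$ for some $k$. Mirror-image circles contribute opposite amounts to $k$. For the two circles at level $3n$, the reflection preserves $f$ and reverses $\nu$. There $\nu\perp f$, so $|j|\le|\nu+jf|\lesssim n$. Hence $|k|\lesssim n$. In the new product structure, $b$ therefore still has length $\lesssim n$ on both cusps of $Y$.

Using this new product structure, fill $B_0$ and $B_1$ along
$$\mu_0=2b+(2N+1)u,\qquad\mu_1=3b+(3N+1)u.$$
These slopes meet once, so the thickened torus becomes $S^3$. The knot $K$ is one-bridge with respect to a Heegaard torus, so it has an unknotting tunnel. Let $M=S^3-K$.

Take $R'$ large and $N\ge R'n$. Then $|\mu_i|\asymp N$, and these two slopes contribute $\asymp n/N^2\le R'^{-2}$ to $\mathcal L^{-2}$. So Lemma 4 applies to both $X$ and $M$. In particular $M$ is hyperbolic, and
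$$\operatorname{vol}M\lesssim n,\qquad\operatorname{sys}M\gtrsim\min\{1/n,\ n/N^2\}=n/N^2 .$$

Let $\xi$ be any longitude of $\mu_i$. Then $u=\pm(i+2)\xi+j\mu_i$ for some integer $j$, and $j\neq0$ because $u$ is primitive. Hence
$$3|\xi|\ge|\mu_i|-1\gtrsim N. \tag{7}$$
Let $\gamma_i$ be the core of the filling of $B_i$. Let $\lambda_i$ be its complex length and $r\ge1$ the radius of its $\varepsilon$-thin tube. By (7), Lemma 4(i), (2) and (1), we have $|\sinh(\lambda_i/2)|\cosh r\gtrsim N$. Also $m(\gamma_i)\sinh r\le\sinh(\varepsilon/2)$ by (1). Thus
$$Q(\gamma_i)\gtrsim N. \tag{8}$$

### Every tunnel is long

Let $\tau$ be any unknotting tunnel of $M$, with Heegaard surface $\Sigma$. For large $n$, (7), Lemma 4(i) and (T3) allow us to isotope $\Sigma$ to a Heegaard surface of $X$. A genus two compression body has at most two boundary tori. So one side $W$ of $\Sigma$ contains exactly two of the three cusps.

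*Claim. For large $n$, these two cusps are not $B_0$ and $B_1$.*

Suppose they are. The other side contains a nonseparating disc, whose boundary is nonzero in $H_1(\Sigma)\cong H_1(W)$. So $\pi_1W=\mathbb Z^2*\mathbb Z^2\to\pi_1X$ is not injective.

Let $G_0,G_1$ be the images of the two factors. Arrange that $G_0$ fixes $\infty$ with shortest translation 1, and that $G_1$ fixes $0$. If $c(g)>4$ for all $1\ne g\in G_1$, then all the discs $D(g)$ lie in a disc of diameter less than 1, and ping-pong gives injectivity. So $c(g)\le4$ for some such $g$. This says that the unit cusps of $B_0$ and $B_1$ are within $\log4$ of each other.

Extend their common perpendicular to the $\varepsilon$-thin cusps. By Lemma 1, applied at both cusps, the resulting arc lies in $X^{\ge\varepsilon}$. Its length is at most $\log(4/\varepsilon^2)$. By (T1) and Lemma 4(i), it is a path of bounded length in $Y^{\ge\varepsilon/1.2}$ joining the standard neighbourhoods of $B_0$ and $B_1$.

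Such a path crosses at least $2n-2$ blocks from bottom to top. Each crossing stays in a fixed compact subset of the block, so its length has a positive lower bound. For large $n$ this is a contradiction, which proves the claim.

Thus $W$ is a regular neighbourhood of the cusp of $K$, a cusp $B_i$, and an arc $\sigma$ joining them. After filling, its core tunnel $\tau$ runs along $\sigma$, once around $\gamma_i$, and back. So the double coset of $\tau$ contains a conjugate of $\gamma_i^{\pm1}$. Lemma 2(a) and (8) give $e^{L(\tau)/2}\gtrsim N$. This proves Proposition 3 and Theorem A. ∎

## 5. Long tunnels are geodesics

We now prove Theorem C. Normalize $\Gamma$ using the maximal cusp, so that $c=e^{L(\tau)/2}>10^{43}$. Let $\gamma$ be given by Theorem B, written as in (4), and let $A$ be its axis. Let $h$ be a power of $\gamma$ realizing $m=m(\gamma)$. By (3) and (4),
$$\ell<10^{-42},\qquad |p|\le\sqrt2/c,\qquad m\le5.47|p|<10^{-42}. \tag{9}$$
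So $A$ projects to a simple closed geodesic $\delta$. Put $X=M-\delta$. Then (T1) applies with $\varepsilon=5\cdot10^{-8}$. Let $C$ be a regular neighbourhood of $\partial M\cup\tau$, with genus two boundary $\Sigma$.

We will use the following observation.

**(∗)** *If $\gamma'\in\Gamma_\infty\gamma$ is parabolic, or commutes with a loxodromic of length at most $0.01$, then $\gamma'=\gamma$.*

Indeed, if $\gamma'\ne\gamma$, then by (5) $\gamma'$ is loxodromic, and its axis reaches height $|\operatorname{tr}^2\gamma'-4|^{1/2}/(2c)>0.4$. By Lemma 1, every loxodromic with that axis has length at least $0.16/12>0.01$.

### Step 1: $\delta$ is isotopic into $\Sigma$

Suppose the meridian of $\delta$ has length at most 20 on its unit cusp in $X$. By Lemma 1 and (T1), it is a loop of length at most 24 in $M^{\ge\varepsilon/1.2}$. It lifts to a closed loop in $\mathbb H^3$ linking $A$.

By (1), applied to $h$, this loop stays at distance at least $r$ from $A$, where $2m\cosh r=\varepsilon/1.2$. Its length is therefore at least $2\pi\sinh r>24$, a contradiction. Since $20>6\pi$, (T3) applies.

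### Step 2: $\delta$ represents a free generator of $\pi_1C$

By Step 1, we may isotope $C$ so that $C\subset X$ and $\Sigma$ contains a simple closed curve $\delta_0$ parallel to $\delta$. Write $\pi_1C=\mathbb Z^2*\langle g\rangle$, with inclusion-induced maps
$$\pi_1C\xrightarrow{\ \rho\ }\pi_1X\xrightarrow{\ \varphi\ }\Gamma,\qquad\varphi\rho(\mathbb Z^2)=\Gamma_\infty,\quad\varphi\rho(g)=\gamma .$$
Normalize $\pi_1X$ using the unit cusp at $\partial M$.

*First, $c(\rho(g))>1000$.* Otherwise $\tau$ is homotopic in $X$ to a geodesic whose segment between the unit cusp horoballs has length less than 14. By Lemma 1, this segment and the unit cusp torus lie in $X^{\ge\varepsilon}$. So in $M$ the segment has length less than 17, and its ends lie on peripheral loops of length at most $1.2$. The ends of a suitable lift are then within distance 1 of $H$ and $\gamma H$. This gives $L(\tau)<19$, a contradiction.

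*Second, $\rho(g')$ is Schottky for some $g'\in\mathbb Z^2g$.* Otherwise Lemma 2(b) gives $g'\in\mathbb Z^2g$ with $\rho(g')$ loxodromic of length less than $0.005$. By (2), the boundary of the corresponding $0.005$-thin tube of $X$ contains a loop $\beta$ of length less than $0.008$, which represents a loxodromic with the same axis.

In $M$ this loop has length less than $0.01$. The elements $\beta$ and $\rho(g')$ have a common nontrivial power, and $\varphi\rho(g')\ne1$. So $\varphi(\beta)$ is nontrivial and commutes with $\varphi\rho(g')$. By (∗), $\varphi\rho(g')=\gamma$. Hence $\beta$ lies in the Margulis tube of $\delta$ in $M$, so it is peripheral in $X$. This contradicts its being loxodromic.

Now $\rho(\delta_0)$ is parabolic. By the Schottky property, $\delta_0$ is conjugate in $\pi_1C$ into $\mathbb Z^2$ or into $\langle g'\rangle$. Its image in $\Gamma$ is a primitive loxodromic representing $\delta$. Therefore $\delta_0$ is conjugate to $g'^{\pm1}$, and (∗) gives $g'=g$. In particular, $\gamma$ is primitive.

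### Step 3: $\delta$ is a core of $C$

Attach a 2-handle to $C$ along $\delta_0$. The inclusion of $\partial M$ into the resulting manifold is an isomorphism on $\pi_1$. By [He, Theorem 10.2] and the Poincaré conjecture, that manifold is $T^2\times I$.

The surface $\Sigma$ gives a genus two splitting of it that separates the boundary components. By [ST] this splitting is stabilized, so there are discs on the two sides meeting once. Both discs are nonseparating, and both sides are $(1,2)$-compression bodies. By uniqueness of the nonseparating disc, $\delta_0$ meets a disc of $C$ exactly once.

Hence, after an isotopy, $C$ is a regular neighbourhood of $\partial M\cup\sigma\cup\delta$ for some arc $\sigma$ from $\partial M$ to $\delta$. So $\sigma$ is an unknotting tunnel of $X$, and $\tau$ is associated to it.

The loop along $\sigma$, around $\delta$ and back gives an element of the double coset of $\tau$ that is conjugate to $\gamma^{\pm1}$. By the uniqueness in Theorem B, some lift of $\sigma$ runs from $\infty$ to $A$.

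### Step 4: straightening $\sigma$

The rotation $J(z,t)=(-z,t)$ conjugates $\gamma$ and each element of $\Gamma_\infty$ to its inverse. So it normalizes $\Gamma$ and induces an isometric involution $\iota$ of $M$ preserving $\delta$.

Give $X$ an $\iota$-invariant complete hyperbolic metric, which exists by [DL, Theorem 5.5]. By (T4), we may isotope $\sigma$ in $X$ so that it is fixed pointwise by an isometric involution $\psi$. This involution inverts the peripheral subgroups at both ends of $\sigma$. Thus $\psi$ preserves $\ker\varphi$ and induces the same outer automorphism of $\Gamma$ as $\iota$.

It follows that the finite-order isometry $\iota\psi$ of $X$ has a lift $\Phi$, to the cover with deck group $\Gamma$, that commutes with $\Gamma$. Since $\Gamma$ has trivial centre, $\Phi$ has finite order. It preserves the horospherical plane stabilized by $\Gamma_\infty$. It acts on that plane by a translation, because it commutes with a lattice of translations. Hence $\Phi$ is the identity, and $\psi=\iota$.

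So $\sigma$ is fixed by $\iota$, and is therefore a geodesic ray of $M$ perpendicular to $\delta$. By Step 3, it is the image of the vertical ray above the top point $x_0=(0,|p|)$ of $A$.

### Step 5: the isotopy

Put $z_0=\gamma(\infty)=p\coth(\lambda/2)$, so that $|z_0|\le1/c$. Put $x_\pm=(\pm z_0,1/c)$. Then $\gamma x_-=x_+=Jx_-$. The geodesic homotopic to $\tau$ is the image of the two vertical rays above $x_\pm$.

Let $y_\pm$ be the nearest points to $x_\pm$ on $A$. Let $U$ be the union of the upward vertical rays starting on the broken geodesic $x_-y_-y_+x_+$. By convexity, $U\subset\{|z|\le2/c\}$.

The distance $r$ from $(z,t)$ to $A$ satisfies
$$\cosh r=\frac{\sqrt{(|z-p|^2+t^2)(|z+p|^2+t^2)}}{2|p|t}.$$
On $U\cap\{t\ge1/c\}$ this is at most $17t/(2|p|)$. By convexity of the distance to $A$, the bound for $t=1/c$ also holds on the rest of $U$. So (1) and (9) give
$$d(x,hx)\le100\max(t,1/c)\qquad\text{for }x=(z,t)\in U. \tag{10}$$

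*Claim. If $x\in U$, $g\in\Gamma$ and $y=gx\in U$, then $g\in\langle\gamma\rangle$.*

Suppose first that both points have height at most $10^{-3}$. By (10), both $h$ and $g^{-1}hg$ move $x$ by at most $0.1$. By the Margulis lemma they have the same axis. So $g\in\langle\gamma\rangle$.

Otherwise we may assume that $y$ has height greater than $10^{-3}$. Lemma 1, applied to $ghg^{-1}$ at $y$, gives $d(x,hx)\ge10^{-6}/12$. By (10), $x$ has height greater than $10^{-10}$. Thus $J$ moves each of $x$ and $y$ by less than $10^{-32}$.

The element $JgJg^{-1}\in\Gamma$ therefore moves $y$ by less than $2\cdot10^{-32}$. By Lemma 1 it lies in $\Gamma_\infty$. So $J$ fixes $g^{-1}(\infty)$, and there are two cases.

- If $g^{-1}(\infty)=\infty$, then $g$ is a translation by at most $4/c$. So $g=1$.
- If $g^{-1}(\infty)=0$, the horoball $g^{-1}\{t>10^{-3}\}$ is centred at $0$ and contains $x$. Its diameter exceeds $10^{-10}$, so it contains $x_0$. Then $g\gamma g^{-1}$ moves $gx_0$, a point of height greater than $10^{-3}$, by only $\ell$. This contradicts Lemma 1.

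This proves the claim.

Let $\operatorname{pr}:\mathbb H^3\to A\cong\mathbb R$ be nearest-point projection, with $\operatorname{pr}x_0=0$ and $\operatorname{pr}\circ\gamma=\operatorname{pr}+\ell$. Since $\operatorname{pr}\circ J=-\operatorname{pr}$, we have $\operatorname{pr}x_\pm=\pm\ell/2$. The level sets of $\operatorname{pr}$ are totally geodesic planes. So along an upward vertical ray that starts where $\operatorname{pr}\ne0$, the function $\operatorname{pr}$ tends strictly monotonically to 0.

For $s\in[0,1]$, let $x_+(s)$ move along the geodesic from $x_+$ to $y_+$, and put $x_-(s)=\gamma^{-1}x_+(s)$. The vertical rays above these two points lie in $U$. On them $\operatorname{pr}$ takes values in $(0,\ell/2]$ and $[-\ell/2,0)$ respectively, with the extreme values only at the starting points.

By the claim, projection to $M$ identifies the two starting points and no other points. So the images $\tau_s$ form an isotopy of properly embedded, piecewise geodesic arcs. The arc $\tau_0$ is the geodesic homotopic to $\tau$.

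Finally, let $\Delta\subset U$ be the triangle with vertices $y_-,y_+,\infty$. By the same argument, its projection $\bar\Delta$ identifies only $y_-$ with $y_+$. The base of $\Delta$ maps to $\delta$, its two vertical sides map to $\tau_1$, and its middle vertical ray maps to $\sigma$.

Truncate $M$ far out in the cusp. Then $\partial M\cup\bar\Delta$ collapses both to $\partial M\cup\tau_1$ and to $\partial M\cup\sigma\cup\delta$. These two complexes therefore have isotopic regular neighbourhoods. So $\tau_1$ is isotopic to a core tunnel of $C$, and hence to $\tau$. Therefore $\tau$ is isotopic to the geodesic $\tau_0$. ∎
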